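\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill\rule{6pt}{6pt}\par\medskip}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\N{\mathcal{N}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\OO{\mathcal{O}}
\def\Ber{\mathfrak{B}}
\def\h{\hbar}
\def\q{q^{-1}}
\def\ot{\otimes}
\def\pa{\partial}
\def\al{\alpha}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\om{\omega}
\def\act{\triangleright}
\def\ov{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
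\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Radial parts of invariant operators in braided Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the radial parts of all Laplace operators on the modified Reflection Equation
algebra of an arbitrary skew-invertible Hecke symmetry of bi-rank $(m|n)$, where $q=1$ or $q$ is
not a root of unity. Conjugation by a Berezin type determinant turns them into explicit
polynomials in difference derivatives with respect to the quantum eigenvalues. This extends the
formula of Gurevich, Pyatov and Saponov for $U(u(2))$ to all ranks and orders, to both deformation
parameters and to the super case, and confirms their expectation. We further show that the radial
part of every invariant operator of the braided Weyl algebra is a difference operator, express it
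through a Lax matrix, and determine the algebra formed by these radial parts.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 17B37, 81R12, 81R60

\section{Introduction}

By a theorem of Harish-Chandra \cite{HC}, an invariant differential operator with constant
coefficients on $gl(m)$ acts on invariant functions as a constant coefficient operator in the
eigenvalues, conjugated by the Vandermonde determinant. Berezin \cite{B} found the super-analog of
this formula. The resulting operators are the rational Calogero-Moser integrals at a special value
of the coupling.

A noncommutative setting for this problem was proposed by Gurevich, Pyatov and Saponov
\cite{GPS3}. To a skew-invertible Hecke symmetry $R$ they attach a braided Weyl algebra $\W$,
depending on two parameters $q$ and $\h$. It is generated by the entries of a matrix $N$, which
generate a modified Reflection Equation (RE) algebra $\N$, and by the entries of a matrix $D$ of
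partial derivatives on $\N$. If $R$ is a super-flip, then $\N=U(gl(m|n)_\h)$. The radial part
$\Rad$ of an operator is its restriction to the center $Z$ of $\N$.

The final result of \cite{GPS3} presents the radial part of the second order Laplacian on
$U(u(2))$ as a difference operator in the two eigenvalues of $N$. The authors expected that for
the standard $R$ of any rank the radial parts of all the Laplace operators $\Tr_{R^{-1}}D^k$ are
difference operators which deform the classical ones, and they raised the same problem for
$gl(m|n)$. The assertion that these operators preserve $Z$ was later stated as Conjecture 12 in
\cite{GS2}.

Several related results have appeared since. Gurevich, Saponov and Zaitsev \cite{GSZ} proved for
$q\ne1$ that the Laplace and Casimir operators preserve the characteristic subalgebra, generated
by the elements $\Tr_RN^k$. Li, Liu and Zhang \cite{LLZ} identified this subalgebra with $Z$ for
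the standard symmetry of type $gl(m|n)$ over $\C(q)$. The derivatives of the powers of $N$ in
$U(gl(m))$ were computed in \cite{IMS}. For differential operators on the quantum group $GL_q(m)$,
operators shifting the quantum eigenvalues occur in \cite{IP}, and radial part maps onto spherical
double affine Hecke algebras are studied in \cite{VV,We1}; see \cite{We2} for cyclic quivers. The
last three papers allow a general coupling, but they concern $U_q(gl(m))$ and rest on its
representation theory. We have not found in the literature a formula for $\Rad\Tr_{R^{-1}}D^k$ in
general bi-rank.

We solve the problem of \cite{GPS3} for every skew-invertible Hecke symmetry, with $q=1$ or $q$
not a root of unity. The symmetry need not be a deformation of a super-flip. Let $(m|n)$ be its
bi-rank, let $\mu_1,\dots,\mu_m$ be the even eigenvalues of $N$, and let
$\mu_{m+1},\dots,\mu_{m+n}$ be the odd ones. Put $\xi=q-\q$, $q_\al=q$ for $\al\le m$ and
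$q_\al=-\q$ for $\al>m$. Let $S_\al$ be the operator which replaces $\mu_\al$ by $\mu_\al^+$, where
\begin{equation}
\mu_\al^+=q_\al^{-2}\mu_\al+q_\al^{-1}\h,\qquad\mbox{and put}\qquad
\nabla_\al=\frac{1}{\h-\xi\mu_\al}\,(S_\al-1).
\label{shift}
\end{equation}
Our main formula (Theorem \ref{th:lap}) is
\begin{equation}
\Rad\Tr_{R^{-1}}D^k=\Ber^{-1}\Bigl(\sum_{r_1+\dots+r_{m+n}=k}(-\xi)^{s(r)-1}
\prod_{\al:\,r_\al>0}q_\al\nabla_\al^{r_\al}\Bigr)\Ber,\qquad k\ge1.
\label{main}
\end{equation}
Here the $r_\al$ are non-negative integers, $s(r)$ is the number of nonzero $r_\al$, and
\begin{equation}
\Ber=\frac{\prod_{i<k}(x_i-x_k)\prod_{j<l}(y_j-y_l)}{\prod_{i,j}(x_i-y_j)},\qquad
x_i=\mu_i\ \ (i\le m),\qquad y_j=\mu_{m+j}^+\ \ (j\le n).
\label{ber}
\end{equation}
For $U(gl(m|n)_\h)$ the sum in (\ref{main}) is
$\sum_{\al\le m}\nabla_\al^k-\sum_{\al>m}\nabla_\al^k$.

We also treat invariant operators with non-constant coefficients. All of them preserve $Z$, and
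their radial parts are difference operators given by an explicit matrix of size $m+n$ (Theorem
\ref{th:lax}). The algebra of all radial parts is found in Theorem \ref{th:image}. For $n=0$ it is
the $m$-th symmetric power of the braided Weyl algebra in one variable. This is an analog of the
surjectivity theorem of Wallach \cite{Wa} and Levasseur and Stafford \cite{LS}.

Two ideas of the proof have known prototypes. We let $D$ act on polynomials in one variable over
the ring of symmetric functions, as Sergeev and Veselov do with their Dunkl operators at infinity
\cite{SV}. Also, we replace the elements $\Tr_RN^k$ by the ordinary power sums of the eigenvalues,
whose commutators with $D$ are simple. The same phenomenon underlies the description of the skein
algebra of the torus by Morton and Samuelson \cite{MS}.

In section 2 we recall the algebra $\W$ and compute these commutators. Section 3 is auxiliary and
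expresses $Z$ through the eigenvalues. In section 4 we find the action of the invariant operators
on $Z$. Formula (\ref{main}) is proved in section 5, and the algebra of radial parts is described
in section 6. In section 7 we recover the formula of \cite{GPS3}.

\section{Braided Weyl algebras and power sums}

The ground field is $\C$. Let $V$ be a finite-dimensional space and let $R\in\End(V^{\ot2})$ be a
Hecke symmetry, that is, a solution of the braid relation with $R-R^{-1}=\xi=q-\q$. Throughout,
$q=1$ or $q$ is not a root of unity. We assume that $R$ is skew-invertible. This means that
$R=\sum_sA_s\ot B_s$, where $\{A_s\}$ and $\{B_s\}$ are bases of $\End V$. The bi-rank $(m|n)$
consists of the degrees of the numerator and denominator of the Poincar\'e series of the
$R$-skew-symmetric algebra of $V$. We put
$$
d=m-n,\qquad t=q^{-2},\qquad (k)_t=\frac{1-t^k}{1-t},\qquad (k)_1=k .
$$

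We use the following known facts (see \cite{H1,H2,GPS2}). The operators $R_i=R_{i,i+1}$ define an
action of the Hecke algebra $H_k$ on $V^{\ot k}$. This algebra is semisimple, and its simple module
labelled by a partition $\la$ occurs in $V^{\ot k}$ if and only if $\la_{m+1}\le n$. We call such
$\la$ hook partitions. The $R$-trace satisfies
\begin{equation}
\Tr_{R(2)}R=I,\qquad \Tr_{R(2)}(R^{\pm1}X_1R^{\mp1})=(\Tr_RX)\,I,\qquad \Tr_RI=\q(d)_t
\label{trace}
\end{equation}
for any matrix $X$ with entries in any algebra, where $X_1=X\ot I$. Hence
$\Tr_{R(2)}R^{-1}=t^dI$, and $\Tr_{R^{-1}}=t^{-d}\Tr_R$ satisfies (\ref{trace}) with $R^{-1},\q$
in place of $R,q$.

As usual, $X_{\ov1}=X_1$ and $X_{\ov{i+1}}=R_iX_{\ov i}R_i^{-1}$. By the braid relation, $R_i$
commutes with $X_{\ov j}$ for $j\ne i,i+1$, and conjugation by $R_iR_{i+1}$ takes the pair
$X_{\ov i},R_i$ to the pair $X_{\ov{i+1}},R_{i+1}$.

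\begin{definition}[\cite{GPS3}]
The braided Weyl algebra $\W$ is generated by the entries of matrices $N$ and $D$ of size
$\dim V$, with the relations
\begin{equation}
\begin{aligned}
RN_1RN_1-N_1RN_1R&=\h\,(RN_1-N_1R),\\
R^{-1}D_1R^{-1}D_1&=D_1R^{-1}D_1R^{-1},\\
D_1RN_1R-RN_1R^{-1}D_1&=R+\h\,D_1R.
\end{aligned}
\label{weyl}
\end{equation}
The first relation alone defines the modified RE algebra $\N$.
\end{definition}

The algebra $\W$ acts on $\N$ in such a way that the entries of $N$ act by left multiplication
and those of $D$ annihilate $1$ (see \cite{GPS3} and \cite[section 3]{GS2}). We write $\act$ for
this action. The elements $\Tr_RN^k$ lie in the center $Z$ of $\N$, and the elements $\Tr_RD^k$
commute with the entries of $D$. We exclude the classical case $(q,\h)=(1,0)$, except in
Propositions \ref{pr:power} and \ref{pr:comm}, which will also be applied to $D$.

Introduce the linear polynomials
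$$
\om(x)=\h-\xi x,\qquad \si x=x+\q\om(x)=tx+\q\h,\qquad \si^{-1}x=x-q\,\om(x).
$$
They satisfy
\begin{equation}
\om(\si x)=t\,\om(x),\qquad (u-\si x)(u-\si^{-1}x)=(u-x)^2-\om(u)\om(x).
\label{quad}
\end{equation}
Let $\La=\C[\pi_1,\pi_2,\dots]$, with $\deg\pi_k=k$. We put $\pi_0=d$ and
$\pi_f=\sum f_k\pi_k$ for a polynomial $f=\sum f_kx^k$. All series in $u$ are expanded at
infinity. Define
$$
G(u)=\exp\pi_\ell\in\La[[u^{-1}]],\qquad \ell(x)=\log\frac{u-\si x}{u-x}.
$$

\begin{proposition}\label{pr:power}
Regard $q$ and $\h$ as indeterminates, and define $P(u)=\sum_{k\ge0}p_ku^{-k-1}$ by
\begin{equation}
G(u)=t^d-\om(u)P(u).
\label{GP}
\end{equation}
Then $p_0=\q(d)_t$. For $k\ge1$ the element $p_k$ has degree at most $k$ and coefficients in
$\Q[q^{\pm1},\h]$, and it contains $\pi_k$ with the coefficient $\q(k)_t/k$. At $(q,\h)=(1,0)$ we
have $p_k=\pi_k$.
\end{proposition}

\begin{proof}
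The value of $p_0$, the bound on the degree and the coefficient of $\pi_k$ are read off from
(\ref{GP}). Take $m'-n'=d$ and substitute $\pi_k=\sum_{i\le m'}x_i^k-\sum_{j\le n'}y_j^k$. Then
\begin{equation}
G(u)=\prod_i\frac{u-\si x_i}{u-x_i}\prod_j\frac{u-y_j}{u-\si y_j}
=\prod_i\Bigl(t-\frac{\q\om(u)}{u-x_i}\Bigr)\prod_j\Bigl(t^{-1}+\frac{q\,\om(u)}{u-\si y_j}\Bigr).
\label{prod}
\end{equation}
So $p_k$ becomes a polynomial in the $x_i,y_j$ over $\Q[q^{\pm1},\h]$, equal to $\pi_k$ at
$(q,\h)=(1,0)$. For $m'\ge k$ the images of $\pi_1,\dots,\pi_k$ are algebraically independent,
which gives the remaining claims.
\end{proof}

Consequently $\La=\C[p_1,p_2,\dots]$ for our values of $q$. We obtain a homomorphism $\La\to Z$,
$z\mapsto z(N)$, by setting $p_k(N)=\Tr_RN^k$. Sending $x$ to $N$, we extend it to a map
$F\mapsto F(N)$ from $\La[x]$ to matrices over $\N$. The same construction with
$(R^{-1},\q,0)$ in place of $(R,q,\h)$ defines elements $\pi_k(D)$. They are polynomials without
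constant term in the Laplace operators $\Tr_{R^{-1}}D^j$, and they generate the same algebra.

For $f\in\C[x]$ put
$$
f^\flat(x)=q\,\frac{f(x)-f(\si^{-1}x)}{x-\si^{-1}x},\qquad\mbox{so that}\qquad
\om(x)f^\flat(x)=f(x)-f(\si^{-1}x).
$$
If $\om=0$, then $f^\flat$ means $f'$. Define mutually inverse automorphisms $\tau$ and $\theta$
of the $\C[x]$-algebra $\La[x]$ by
$$
\tau\pi_f=\pi_f+\om f^\flat,\qquad \theta\pi_f=\pi_f-\om f^\flat.
$$
Part (i) of the next proposition is a form of the known recursion for traces of Jucys-Murphy
elements, cf.\ \cite{OP}.

\begin{proposition}\label{pr:comm}
Let a matrix $X$ over some algebra satisfy the first relation in (\ref{weyl}), and put
$X^{(2)}=RX_1R-\h R$.

{\rm(i)} We have $\Tr_{R(2)}(X^{(2)})^k=(\theta p_k)(X)$.

{\rm(ii)} Let a matrix $E$ satisfy $X_{\ov2}E_1=E_1X^{(2)}-R\,\varphi(X_1)$ with
$\varphi\in\C[x]$. Then
$$
[E,\pi_f(X)]=\bigl(\varphi(X)+E\,\om(X)\bigr)f^\flat(X).
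$$
\end{proposition}

\begin{proof}
The assumption on $X$ says that $X_1$ and $X^{(2)}$ commute. Put $Y=(u-X_1)^{-1}$,
$Y'=(u-X^{(2)})^{-1}$ and $\tr=\Tr_{R(2)}$. We write $P$ and $G$ for the values of these series
at $X$. Since $\om(X^{(2)})Y'=\om(u)Y'+\xi$, the matrix
$$
\widehat G=1-\tr\bigl(\om(X^{(2)})Y'\bigr)
$$
equals $t^d-\om(u)\tr Y'$. It commutes with $X$. The Hecke condition gives
$RX_1-X^{(2)}R=X_1R-RX^{(2)}=\om(X^{(2)})$, and therefore
\begin{equation}
RY-Y'R=YR-RY'=Y\om(X^{(2)})Y'.
\label{RY}
\end{equation}
Hence $\tr(Y'R)=\tr(RY')=\widehat GY$, and
$$
\tr\bigl(\om(X^{(2)})Y'R^{-1}\bigr)=\om(u)(\widehat GY-\xi\tr Y')+\xi t^d
=\widehat G\,\om(X)Y.
$$
Multiplying (\ref{RY}) by $R^{-1}$ on the right and taking the trace, we get
$$
P=\tr Y'+\widehat G\,\om(X)Y^2,\qquad G=\widehat G\,\bigl(1-\om(u)\om(X)Y^2\bigr).
$$
On the other hand, the definition of $G$ and (\ref{quad}) give
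\begin{equation}
G=\theta G\cdot\Bigl(1-\frac{\om(u)\om(x)}{(u-x)^2}\Bigr).
\label{thG}
\end{equation}
Thus $\widehat G=(\theta G)(X)$, which proves (i) if $\om\ne0$. If $\om=0$, then $\theta$ is the
identity and $\tr Y'=P$.

The assumption in (ii) gives $E_1Y'=RYR^{-1}E_1+RY'Y\varphi(X_1)$. Its trace is
$$
PE=E\,(\theta P)(X)-\varphi(X)\,\widehat GY^2.
$$
If $\om=0$, this is (ii). Otherwise, by (\ref{GP}) and (\ref{thG}), it says that
$$
z(X)E=E\,(\theta z)(X)+\varphi(X)\,\Bigl(\frac{\theta z-z}{\om}\Bigr)(X)
$$
for $z=p_k$. The elements $z\in\La$ with this property form a subalgebra. So we may take
$z=\pi_f$, which gives (ii).
\end{proof}

\begin{corollary}
Put $L=I+\om(N)D$ and $L'=I+D\,\om(N)$. Then
\begin{equation}
[D,\pi_f(N)]=L'f^\flat(N),\qquad [\pi_k(D),N]=\q(k)_t\,LD^{k-1}.
\label{comm}
\end{equation}
\end{corollary}

\begin{proof}
For the first formula take $X=N$, $E=D$, $\varphi=1$. The last relation in (\ref{weyl}) can also
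be written as $R^{-1}D_1RN_1=N_1R^{-1}D_1R^{-1}+R^{-1}(1+\h D_1)$. For the second formula use the
parameters $(R^{-1},\q,0)$ and take $X=D$, $E=N$, $\varphi=-1-\h x$.
\end{proof}

\section{The center and quantum eigenvalues}

Let $\La_{m|n}\subset\C[x_1,\dots,x_m,y_1,\dots,y_n]$ be the image of $\La$ under
$\pi_k\mapsto\sum x_i^k-\sum y_j^k$. By \cite{S}, it consists of the polynomials which are
symmetric in the $x_i$ and in the $y_j$ and whose restriction to $x_1=y_1$ does not depend on
$x_1$. Its part of degree at most $k$ has dimension $h_k$, the number of hook partitions of size
at most $k$ \cite{BR}.

The following statement gives a meaning to radial parts as operators in the eigenvalues. For the
standard symmetry over $\C(q)$ it is due to \cite{LLZ}. We need it for all $R$, so we include a
proof.

\begin{proposition}\label{pr:center}
The assignment $\pi_k(N)\mapsto\sum x_i^k-\sum y_j^k$ defines an isomorphism
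$Z\cong\La_{m|n}$.
\end{proposition}

\begin{proof}
Replacing $N$ by $N+c$ changes $\h$ to $\h+\xi c$ and corresponds to shifting all $x_i,y_j$ by
$c$. So we may assume that $\h\ne0$. Let $\N_k$ be the span of the products of at most $k$
generators, and let $\CC_k$ be the commutant of $H_k$ in $\End(V^{\ot k})$.

By skew-invertibility, the products $g_1Rf_1$ with $f,g\in\End V$ span $\End(V^{\ot2})$, and so
do the products $g_2Rf_2$. By induction, each of the two families
\begin{equation}
(f\ot I)\,R_k\cdots R_1\,g_1,\qquad g_{k+1}R_k\cdots R_1\,(I\ot f),\qquad
f\in\End(V^{\ot k}),\ g\in\End V,
\label{span}
\end{equation}
spans $\End(V^{\ot(k+1)})$. The first family thus defines a linear bijection from
$\End(V^{\ot k})\ot\End V$ onto this space. It follows that the entries of
$N_{\ov1}\cdots N_{\ov k}$ span $\N_k$ modulo $\N_{k-1}$. This matrix commutes with $H_k$ modulo
$\N_{k-1}$. Hence
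\begin{equation}
\dim\N_k/\N_{k-1}\le\dim\CC_k.
\label{dim}
\end{equation}

Consider the Jucys-Murphy elements $J_1=0$, $J_{l+1}=R_lJ_lR_l-\h R_l$. They commute with each
other, and $J_{l+1}$ commutes with $H_l$. On a vector of the Young basis, $J_i$ acts by
$a_c=\si^{-c}(0)$, where $c$ is the content of the box containing $i$ (see \cite{OP}). Regard
$J_{l+1}$ as a matrix in the last tensor factor, with entries in $\CC_l$. The relation
$[J_{l+1},J_{l+2}]=0$ says that $N\mapsto J_{l+1}$ defines a homomorphism $\rho_l:\N\to\CC_l$. We
claim that the map
\begin{equation}
(\rho_0,\dots,\rho_k):\ \N_k\to\CC_0\oplus\dots\oplus\CC_k
\label{bij}
\end{equation}
is bijective.

Put $M_l(X)=\sum_{i=1}^lR_i\cdots R_{l-1}XR_{l-1}\cdots R_i$, so that $J_{l+1}=-\h M_l(R_l)$. For
$f\in\End(V^{\ot k})$ define a sequence $[f]$ by
$$
[f]_l=M_lM_{l-1}\cdots M_{l-k+1}(I^{\ot(l-k)}\ot f)\quad(l\ge k),\qquad [f]_l=0\quad(l<k).
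$$
For $l\ge k$ we have
$J_{l+1}=R_l\cdots R_{l-k+1}J_{l-k+1}R_{l-k+1}\cdots R_l+I^{\ot(l-k)}\ot J_{k+1}$. The factor
$J_{l+1}$ can be moved inside $M_l,\dots,M_{l-k+1}$, and $M_{l-k}$ involves only the first $l-k$
tensor factors. So for all $l$
$$
J_{l+1}[f]_l=-\h\,\bigl[R_1\cdots R_kR_{k+1}R_k\cdots R_1(I\ot f)\bigr]_l+[J_{k+1}f]_l,
$$
where the brackets on the right are applied entrywise with respect to the last tensor factor. By
(\ref{span}), the entries inside the first bracket span $\End(V^{\ot(k+1)})$ as $f$ varies.
Induction on $k$ now shows that each $[f]$ with $f\in\End(V^{\ot k})$ has the form
$(\rho_l(b))_{l\ge0}$ with $b\in\N_k$.

For $f\in\CC_k$ we have $[f]_k=f\sum_{s\in S_k}R_sR_{s^{-1}}$, where $\{R_s\}$ is the standard
basis of $H_k$. This sum is central and invertible: on a simple module it acts by the dimension
times the Schur element. Thus (\ref{bij}) is surjective, and by (\ref{dim}) it is bijective. In
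particular, the $\rho_l$ separate the elements of $\N$, and $\dim(Z\cap\N_k)\le h_k$.

It remains to compute the central characters. Since $\rho_0(N)=0$, the image of $G(u)$ under
$\rho_0$ is $(u-a_{-d})/u$. By (\ref{prod}), $\rho_0$ acts on $\La$ as evaluation at
$x_i=a_{1-i}$, $y_j=a_{j-m}$. Proposition \ref{pr:comm}(i) gives
$$
\rho_l(\pi_f(N))=\rho_0(\pi_f(N))+\sum_{i=1}^l\bigl(f(\si^{-1}J_i)-f(J_i)\bigr).
$$
On the component of a hook partition $\la$ this sum telescopes along the first $m$ rows and along
the remaining parts of the columns. So $z(N)$ acts there by the value of $z$ at
$$
x_i=a_{\la_i-i+1},\qquad y_j=a_{j-\max(\la'_j,\,m)}.
$$
The numbers $a_c$ are distinct, and therefore these points are Zariski dense. Hence the maps
$\La\to Z$ and $\La\to\La_{m|n}$ have the same kernel. The elements $z(N)$ with $\deg z\le k$
then form a subspace of dimension $h_k$ in $Z\cap\N_k$, so they exhaust it.
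\end{proof}

From now on we identify $Z$ with $\La_{m|n}$. Put $\mu_i=x_i$ and $\mu_{m+j}=\si y_j$, in
agreement with (\ref{ber}). In the notation (\ref{shift}) we have
$\mu_\al^+-\mu_\al=q_\al^{-1}\om(\mu_\al)=q_\al\,\om(\mu_\al^+)$. Formulae (\ref{GP}) and
(\ref{prod}) become
\begin{equation}
G(u)=\prod_\al\frac{u-\mu_\al^+}{u-\mu_\al},\qquad \Tr_RN^k=\sum_\al d_\al\mu_\al^k,\qquad
d_\al=q_\al^{-1}\prod_{\gamma\ne\al}\frac{\mu_\al-\mu_\gamma^+}{\mu_\al-\mu_\gamma}.
\label{eig}
\end{equation}
This is the parametrization by quantum eigenvalues found in \cite{GPS1,GS1}.

\begin{remark}\label{rem:unique}\rm
By a difference operator we mean a finite sum of monomials in the $S_\al$ with rational
coefficients. Distinct monomials take $G(u)$ to distinct functions, so they restrict to distinct
homomorphisms on $Z$. By Dedekind's lemma, a difference operator is determined by its restriction
to $Z$.
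\end{remark}

\section{Invariant operators and their action on the center}

Let $\B_k\subset\End(V^{\ot k})\ot\W$ be the algebra generated by $N_1$, $D_1$ and
$R_1,\dots,R_{k-1}$. Thus $\B_1$ is spanned by the words in the matrices $N$ and $D$.

\begin{definition}
An invariant operator is a linear combination of elements $\Tr_{R(1\dots k)}b$ with $b\in\B_k$,
$k\ge1$. The space of invariant operators is denoted $\W^{\rm inv}$.
\end{definition}

If $R$ is the usual flip, these are exactly the $GL(m)$-invariant elements of $\W$, by the first
fundamental theorem of invariant theory. In general they include the generalized Laplace and
Casimir operators of \cite{GSZ}.

\begin{proposition}\label{pr:words}
The space $\W^{\rm inv}$ is the subalgebra of $\W$ generated by the elements $\Tr_Rw$, where $w$
is a word in $N$ and $D$.
\end{proposition}

Here and below the scalars are counted among the invariant operators.

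\medskip
\begin{proof}
Put $\varepsilon(N)=1$ and $\varepsilon(D)=-1$. For letters $X,Y\in\{N,D\}$ the relations
(\ref{weyl}) give
$$
Y_1R^{\varepsilon(X)}X_1\equiv R^{\varepsilon(X)}X_1R^{\varepsilon(Y)}Y_1R^{-\varepsilon(X)}
$$
modulo terms with fewer letters. Hence for every word $w$ the element
$R^{-\varepsilon(X)}w_1R^{\varepsilon(X)}X_1$ is congruent to a monomial which begins with $X_1$.

We show by induction on the number of letters that $\B_2=\B_1H_2\B_1H_2$. It suffices to consider
monomials in which every letter $X$ except the first is preceded by $1$ or by
$R^{\varepsilon(X)}$. Such a monomial either lies in $H_2\B_1H_2$ or has the form
$h\,w_1R^{\varepsilon(X)}X_1b$, where $h\in H_2$, $b\in\B_2$ and $w$ is a non-empty word. In the
second case write $h$ as a combination of $1$ and $R^{-\varepsilon(X)}$. Modulo shorter terms,
both summands begin with a letter, and the induction hypothesis applies to the remaining factors.

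Let $\B_{\ov i}=\{g_{\ov i}:g\in\B_1\}$. We have proved that $\B_2=\B_{\ov1}\B_{\ov2}H_2$. By
conjugation, $R_i\B_{\ov i}\B_{\ov{i+1}}\subset\B_{\ov i}\B_{\ov{i+1}}(\C+\C R_i)$. So
$\B_{\ov1}\cdots\B_{\ov k}H_k$ is a left ideal of $\B_k$ containing $1$, and it equals $\B_k$.

Now $H_k=H_{k-1}+H_{k-1}R_{k-1}H_{k-1}$. For $b\in\B_{k-1}$, $g\in\B_1$ and $h,h'\in H_{k-1}$,
formulae (\ref{trace}) give
$$
\Tr_{R(k)}(b\,g_{\ov k}\,h)=b\,h\Tr_Rg,\qquad
\Tr_{R(k)}(b\,g_{\ov k}\,hR_{k-1}h')=b\,h\,g_{\ov{k-1}}\,h'.
$$
By induction on $k$, every invariant operator is a polynomial in the $\Tr_Rw$. The first of these
formulae also shows that every product of such traces is an invariant operator.
\end{proof}

For a matrix $E$ over $\W$ and a matrix $F$ over $\N$, let $E\act F$ be the matrix with the
entries $\sum_kE_i^k\act F_k^j$. Then $(EE')\act F=E\act(E'\act F)$ and
$(\Tr_RE)\act z=\Tr_R(E\act zI)$. For $F\in\La[x]$ put $\delta F=(\tau F-F)/\om\in\La[x]$. Let
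$\Res$ denote the coefficient of $u^{-1}$.

\begin{proposition}\label{pr:action}
For $F\in\La[x]$ we have $D\act F(N)=(\widehat DF)(N)$ and $L'\act F(N)=(\widehat LF)(N)$, where
\begin{equation}
\widehat DF=\Res\frac{P(u)F(u)+t^d(\delta F)(u)}{G(u)\,(u-x)},\qquad
\widehat LF=\Res\frac{t^d\,(\tau F)(u)}{G(u)\,(u-x)}.
\label{DL}
\end{equation}
Moreover,
\begin{equation}
(DN-ND)\act F(N)=t^{-d}\Tr_R\bigl(L'\act F(N)\bigr)\,I.
\label{rank}
\end{equation}
\end{proposition}

\begin{proof}
The last relation in (\ref{weyl}) is equivalent to
$D_1RN_1=N_{\ov2}D_1R+1+\om(N_{\ov2})D_1$. With $Y=(u-N)^{-1}$ it gives
$$
D_1RY_1=Y_{\ov2}D_1R+Y_{\ov2}Y_1+Y_{\ov2}\,\om(N_{\ov2})D_1Y_1 .
$$
Apply the entries to $1\in\N$ and take $\Tr_{R(2)}$. Since $\Tr_RY=P$ and
$\Tr_R(Y\om(N))=1-G$, we find that $D\act Y=PY/G$. Then
$L'\act Y=Y+\om(u)\,D\act Y=t^dY/G$. This proves (\ref{DL}) for $F\in\C[x]$.

By (\ref{comm}), omitting the argument $N$,
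$$
D\act(\pi_fF)=\pi_f\,(D\act F)+L'\act(f^\flat F),\qquad
L'\act(\pi_fF)=\pi_f\,(L'\act F)+L'\act(\om f^\flat F).
$$
The right hand sides of (\ref{DL}) obey the same recursion, because
\begin{equation}
\delta(\pi_fF)=\pi_f\,\delta F+\tau(f^\flat F),\qquad
\tau(\pi_fF)=\pi_f\,\tau F+\tau(\om f^\flat F).
\label{rec}
\end{equation}
So (\ref{DL}) follows by induction on the number of factors $\pi_k$ in a monomial.

Finally, (\ref{GP}) gives $PF+t^d\delta F=P\,\tau F+G\,\delta F$. As $\delta F$ is a polynomial,
$$
\widehat D(xF)-x\widehat DF=\Res\frac{PF+t^d\delta F}{G}=\Res\frac{P\,\tau F}{G},
$$
which is (\ref{rank}).
\end{proof}

Introduce two matrices of size $m+n$ whose entries are difference operators:
\begin{equation}
{\bf N}_{\al\beta}=\delta_{\al\beta}\,\mu_\al,\qquad
{\bf D}_{\al\beta}=\frac{c_\beta}{\mu_\beta^+-\mu_\al}\,S_\beta
-\frac{\delta_{\al\beta}}{\om(\mu_\al)},\qquad
c_\beta=t^dq_\beta\prod_{\gamma\ne\beta}\frac{\mu_\beta^+-\mu_\gamma}{\mu_\beta^+-\mu_\gamma^+}.
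\label{lax}
\end{equation}
By (\ref{eig}), $c_\beta$ is the residue of $t^d/(\om(u)G(u))$ at $u=\mu_\beta^+$.

\begin{theorem}\label{th:lax}
Every invariant operator maps $Z$ into itself, and its radial part is a difference operator. For
any word $w$,
\begin{equation}
\Rad\Tr_Rw(N,D)=\sum_{\al,\beta}d_\al\,w({\bf N},{\bf D})_{\al\beta}.
\label{radw}
\end{equation}
\end{theorem}

\begin{proof}
By Propositions \ref{pr:center} and \ref{pr:action}, the operators $\Tr_Rw$ preserve $Z$. By
Proposition \ref{pr:words}, it remains to prove (\ref{radw}).

For $F\in\La[x]$ let $F_\al$ be the result of mapping the coefficients of $F$ to $\La_{m|n}$ and
putting $x=\mu_\al$. Then $\Tr_RF(N)=\sum d_\al F_\al$ and $(xF)_\al=\mu_\al F_\al$. By (\ref{GP})
and (\ref{DL}), $(\widehat DF)_\al$ is the sum of the finite residues of the rational function
$$
\frac{1}{\om(u)(u-\mu_\al)}\Bigl(\frac{t^d(\tau F)(u)}{G(u)}-F(u)\Bigr).
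$$
There is no pole at a zero of $\om$, since there $\tau F=F$ and $G=t^d$. The residue at $\mu_\al$
is $-F_\al/\om(\mu_\al)$. The other poles are the points $\mu_\beta^+$. At $u=\si x_i$ the map
$\tau$ adds $f(\si x_i)-f(x_i)$ to $\pi_f$, and at $u=y_j$ it adds $f(y_j)-f(\si^{-1}y_j)$. In
both cases
\begin{equation}
(\tau F)(\mu_\beta^+)=S_\beta F_\beta.
\label{tauS}
\end{equation}
Hence $(\widehat DF)_\al=\sum_\beta{\bf D}_{\al\beta}F_\beta$. For $z\in\La$ all the components
$z_\beta$ equal $z$, and (\ref{radw}) follows.
\end{proof}

\section{Laplace operators and their radial parts}

Formula (\ref{radw}) involves powers of the matrix $\bf D$. We now bring the Laplace operators to
the closed form (\ref{main}).

Let $A$ be the algebra generated by $x$ and $\pa$ with the relation $\pa x=(\si x)\,\pa+\q$. It is
the algebra $\W$ for $\dim V=1$ and $R=q$, and it has the basis $x^i\pa^j$. Put $T=1+\om(x)\pa$.
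The algebra $A$ acts faithfully on functions of $x$ by $(Tf)(x)=f(\si x)$ and
$\pa=\om(x)^{-1}(T-1)$. In this representation one checks that
\begin{equation}
[\pa,f(x)]=t\,Tf^\flat(x),\qquad \pa\,T=t\,T\pa.
\label{Arel}
\end{equation}
There is also an anti-homomorphism $a\mapsto a^\dagger$ from $A$ to operators on functions of
$y$, given by
$$
x^\dagger=y,\qquad (\pa^\dagger f)(y)=\frac{f(\si^{-1}y)-f(y)}{\om(y)},\qquad
(T^\dagger f)(y)=t^{-1}f(\si^{-1}y).
$$
With $\Ber$ as in (\ref{ber}), put
$$
\Omega_a=\sum_{i=1}^ma_{x_i}-\sum_{j=1}^na^\dagger_{y_j},\qquad
\Gamma_a=\Ber^{-1}\,\Omega_a\,\Ber,\qquad a\in A,
$$
where the subscript shows the variable on which the operator acts. Then
$[\Gamma_a,\Gamma_b]=\Gamma_{[a,b]}$, and $\Gamma_f$ is multiplication by $\pi_f$ for
$f\in\C[x]$.

\begin{proposition}\label{pr:gamma}
The operators $\Gamma_a$ preserve $\La_{m|n}$, and $\Gamma_{\pa^k}$ lowers the degree by at least
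$k$.
\end{proposition}

\begin{proof}
If $mn=0$, then $\Ber\La_{m|n}$ is the space of skew-symmetric polynomials, and the claim is
clear. Let $mn>0$. Let $\OO$ be the ring generated by the polynomials and by the functions
$(\si^cx_i-y_j)^{-1}$ with $c\in\mathbb Z$ and $(i,j)\ne(1,1)$. The operators $\pa_{x_i}$ and
$\pa^\dagger_{y_j}$ are twisted derivations, and they take each of these functions to a scalar
multiple of a product of two of them. So all $a_{x_i}$ and $a^\dagger_{y_j}$ preserve $\OO$. The
same computation, with $(i,j)=(1,1)$ allowed, gives the bound on the degree.

We claim that $\Ber\La_{m|n}$ consists of the functions $\Phi$ which are skew-symmetric in the
$x_i$ and in the $y_j$ and satisfy
\begin{equation}
\Phi\in\frac{r}{x_1-y_1}+\OO,\qquad r\in\OO\ \mbox{ independent of }x_1,y_1.
\label{pole}
\end{equation}
Indeed, the restriction of $(x_1-y_1)\Ber$ to $x_1=y_1$ is, up to sign, the function $\Ber$ of
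the remaining variables. So the elements of $\Ber\La_{m|n}$ satisfy (\ref{pole}). Conversely,
(\ref{pole}) and skew-symmetry imply that $\Phi\prod(x_i-y_j)$ is a skew-symmetric polynomial.
Then $\Phi/\Ber$ is a symmetric polynomial whose restriction to $x_1=y_1$ does not depend on
$x_1$.

The function $(a_x-a_y^\dagger)(x-y)^{-1}$ equals $1$ for $a=x$ and $0$ for $a=\pa$. Operators in
$x$ commute with operators in $y$, and $\dagger$ reverses products. Hence this function is a
polynomial for every $a\in A$. It follows that $\Omega_a\Phi$ satisfies (\ref{pole}) with $r$
replaced by $\Omega'_ar$, where $\Omega'_a$ is the part of $\Omega_a$ which does not involve
$x_1$ and $y_1$.
\end{proof}

\begin{theorem}\label{th:lap}
Let $R$ be a skew-invertible Hecke symmetry of bi-rank $(m|n)$. Suppose that $q$ is not a root of
unity, or that $q=1$ and $\h\ne0$. Then for all $k\ge1$
\begin{equation}
\Rad\pi_k(D)=\Gamma_{\pa^k},
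\label{radpi}
\end{equation}
and the radial part of the Laplace operator $\Tr_{R^{-1}}D^k$ is given by (\ref{main}).
\end{theorem}

\begin{proof}
We first prove (\ref{radpi}) for $k=1$. Let $g\in\C[x]$ and $z\in\La$. The function
$P/G=(t^d/G-1)/\om$ has poles only at the points $\mu_\beta^+$, with the residues $c_\beta$. By
(\ref{DL}) and (\ref{tauS}),
$$
\Tr_R(L'g(N))\act z(N)=t^d\Res\frac{g\,P\,\tau z}{G}
=t^d\sum_\beta c_\beta\,g(\mu_\beta^+)\,S_\beta z.
$$
Using $\si x-\si x'=t(x-x')$, we find from (\ref{lax}) that $c_\beta=\q(S_\beta\Ber)/\Ber$ for
$\beta\le m$ and $c_\beta=-\q t^{-1}(S_\beta\Ber)/\Ber$ for $\beta>m$. Therefore
$$
\Rad\Tr_R(L'g(N))=\q t^d\,\Gamma_{Tg}.
$$
We have $\pi_1(D)=\q t^{-d}\Tr_RD$. So (\ref{comm}) and (\ref{Arel}) give
$$
[\Rad\pi_1(D),\pi_f]=t\,\Gamma_{Tf^\flat}=[\Gamma_\pa,\pi_f].
$$
The operator $\Rad\pi_1(D)-\Gamma_\pa$ thus commutes with multiplication by $Z$. It annihilates
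$1$ by Proposition \ref{pr:gamma}, so it is zero.

Next let $k$ be arbitrary and let $q$ be transcendental. Put
$E=\Rad\pi_k(D)-\Gamma_{\pa^k}$. By the case $k=1$, $E$ commutes with $\Rad\Tr_RD$. Formula
(\ref{comm}) gives $[\pi_k(D),L]=(t^k-1)LD^k$, and hence
$$
[\pi_k(D),\Tr_RL]=\frac{t^k-1}{(t-1)^k}\,(\ad\pi_1(D))^k\Tr_RL.
$$
By (\ref{Arel}), the same relation holds in $A$ for $\pa^k$, $\pa$ and $T$. Moreover,
$\Tr_RL=[\pi_1(D),\pi_1(N)]$ by (\ref{comm}), so that
$\Rad\Tr_RL=\Gamma_{[\pa,x]}=\q\,\Gamma_T$. It follows that $E$ commutes with $\Rad\Tr_RL$. Since
$\Tr_RL=p_0+\h\Tr_RD-\xi\Tr_R(ND)$, it also commutes with $K=\Rad\Tr_R(ND)$.

By Proposition \ref{pr:power} and (\ref{rec}), the matrix of $\widehat D$ in the basis of
monomials in $x$ and the $\pi_j$ has entries in $\Q[q^{\pm1},\h]$. It depends on $R$ only through
$d$. If $x$ and $\h$ are given degree $1$, then $\widehat D$ is homogeneous of degree $-1$.
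Together with Proposition \ref{pr:gamma}, this shows that $E$ strictly lowers the degree.

It also shows that $K$ comes from an operator on $\La$ which preserves the filtration by degree
and acts on the $r$-th graded piece by a matrix $K_r$ over $\Q[q^{\pm1}]$. At $(q,\h)=(1,0)$ we
have $\widehat Dz=\sum_jjx^{j-1}\pa z/\pa\pi_j$ for $z\in\La$. So $K_r$ is the scalar $r$ at
$q=1$. For $r\ne s$ the resultant of the characteristic polynomials of $K_r$ and $K_s$ is
therefore a nonzero element of $\Q[q^{\pm1}]$. As $q$ is transcendental, these matrices have no
common eigenvalue.

Now take a generalized eigenvector $z\in Z$ of $K$ whose eigenvalue belongs to $K_r$. It has
degree at most $r$. Then $Ez$ belongs to the same generalized eigenspace and has degree less than
$r$, so $Ez=0$. Such vectors span $Z$, and $E=0$.

To remove the assumption on $q$, fix $m$, $n$, $k$ and a monomial $z$ in the $\pi_j$. Let
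$\Bbbk$ be the ring obtained from $\Q[q^{\pm1},\h]$ by inverting all $(j)_t$, $j\ge1$. By the
above and by Proposition \ref{pr:power}, $(\Rad\pi_k(D))z$ is the specialization of a polynomial
in the $x_i,y_j$ over $\Bbbk$ which does not depend on $R$. Similarly, $\Gamma_{\pa^k}z$ is the
specialization of a polynomial over $\Bbbk$ divided by a product of factors $x_i-x_{i'}$,
$y_j-y_{j'}$ and $\si^cx_i-y_j$. None of these factors specializes to zero. The two expressions
agree for all $\h$ and all transcendental $q$, as we see by taking the standard symmetry of
$U_q(gl(m|n))$. So they agree identically, and (\ref{radpi}) holds for every $R$.

It remains to deduce (\ref{main}). We have $\pa_{x_i}=\nabla_i$ and
$\pa^\dagger_{y_j}=t\,\nabla_{m+j}$. For $q=1$ we have $\Tr_{R^{-1}}D^k=\pi_k(D)$, and we are
done. For $q\ne1$ take (\ref{GP}) and (\ref{prod}) with the parameters $(\q,0)$, and substitute
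the commuting operators $\pa_{x_i}$, $\pa^\dagger_{y_j}$ for the variables. We obtain
$$
1-\xi\sum_{k\ge1}u^{-k}\Rad\Tr_{R^{-1}}D^k
=\Ber^{-1}\prod_\al\frac{u-q_\al^2\nabla_\al}{u-\nabla_\al}\;\Ber.
$$
The factor with index $\al$ equals $1-\xi q_\al\sum_{r\ge1}u^{-r}\nabla_\al^r$, and (\ref{main})
follows.
\end{proof}

\section{The algebra of radial parts}

\begin{theorem}\label{th:image}
Under the assumptions of Theorem \ref{th:lap}, $\Rad\W^{\rm inv}$ is the algebra generated by the
operators $\Gamma_a$, $a\in A$. It is already generated by the radial parts of $\Tr_RN^k$ and
$\Tr_RD^k$, $k\ge1$. For $n=0$,
$$
\Rad\W^{\rm inv}=\Ber^{-1}(A^{\ot m})^{S_m}\,\Ber\cong(A^{\ot m})^{S_m}.
$$
\end{theorem}

\begin{proof}
Let $\A$ be the algebra generated by the radial parts of $\Tr_RN^k$ and $\Tr_RD^k$. By Theorem
\ref{th:lap}, it is generated by the $\Gamma_a$ with $a\in\C[x]+\C[\pa]$. This subspace generates
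$A$ as a Lie algebra. Indeed, for $q\ne1$ the commutator $[\pa^j,x^i]$ equals
$(t^{ij}-1)x^i\pa^j$ plus terms of lower total degree. For $q=1$ we have $\C[\pa]=\C[T]$, and the
commutators $[T^j,f]=(f(x+j\h)-f(x))T^j$ span $\C[x]T^j$ for each $j\ge1$. So $\A$ is the algebra
generated by all $\Gamma_a$.

Write $\langle w\rangle=\Rad\Tr_Rw$. By Proposition \ref{pr:words}, we must show that
$\langle w\rangle\in\A$ for every word $w$. For any words $v,v'$, formula (\ref{rank}) gives
\begin{equation}
\langle v\,(DN-ND)\,v'\rangle=t^{-d}\,\langle v\rangle\,\langle L'v'\rangle.
\label{swap}
\end{equation}
Below $\equiv$ denotes equality modulo the subspace $\A$.

Let $q\ne1$. We use induction on the length of $w$, and apply (\ref{swap}) to words of that
length. If $v$ is non-empty, the right hand side lies in $\A$. If $v$ is empty, then
$\xi\langle v\rangle=1-t^d$, and we get $\langle NDv'\rangle\equiv t^{-d}\langle DNv'\rangle$.
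Suppose that $w$ contains $a$ letters $N$ and $b$ letters $D$. Then $\langle w\rangle$ is
congruent to a multiple of $\langle N^aD^b\rangle$, and to $\langle N^aD^b\rangle$ itself if $w$
begins with $N$. If $ab=0$, there is nothing to prove. Otherwise (\ref{comm}) gives
$$
\begin{aligned}
{}[\Rad\pi_b(D),\langle N\rangle]&\equiv(t^b-1)\,\langle ND^b\rangle&&\mbox{if }a=1,\\
[\langle ND^b\rangle,\pi_{a-1}]&\equiv b\,(1-t^{1-a})\,\langle N^aD^b\rangle&&\mbox{if }a\ge2.
\end{aligned}
$$
In the second line we used that, for $f=x^{a-1}$, the longest term of $L'f^\flat(N)$ is
$(1-t^{1-a})DN^{a-1}$. The left hand sides lie in $\A$ by induction, and the coefficients are
nonzero. So $\langle w\rangle\in\A$.

Let $q=1$. Then $L=L'=I+\h D$, and it suffices to consider words in $N$ and $L$. We use induction
on the number $a$ of letters $N$; the case $a=0$ is clear. Formula (\ref{swap}) becomes
$\langle v\,(LN-NL)\,v'\rangle=\h\langle v\rangle\langle Lv'\rangle$. So
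$\langle w\rangle\equiv\langle N^aL^b\rangle$, where $b$ is the number of letters $L$. For $b=0$
this lies in $\A$. For $b\ge1$ the same conclusion follows from
$$
[\langle L^b\rangle,\pi_{a+1}]\equiv\h\,b\,(a+1)\,\langle N^aL^b\rangle,
$$
which is again a consequence of (\ref{comm}).

Finally, $(A^{\ot m})^{S_m}$ is spanned by the elements $a^{\ot m}$. For $n=0$ Newton's formulae
express $a^{\ot m}$ through $\Omega_a,\dots,\Omega_{a^m}$. Together with Remark
\ref{rem:unique}, this proves the last claim.
\end{proof}

\section{Examples: $(m|n)=(2|0)$ and $(1|1)$}

Let the bi-rank be $(2|0)$; the dimension of $V$ may exceed $2$. Then $\Ber=\mu_1-\mu_2$, and
(\ref{main}) gives
$$
\Rad\Tr_{R^{-1}}D=q\,\Ber^{-1}(\nabla_1+\nabla_2)\,\Ber,\qquad
\Rad\Tr_{R^{-1}}D^2=q\,\Ber^{-1}\bigl(\nabla_1^2+\nabla_2^2+(1-q^2)\nabla_1\nabla_2\bigr)\Ber.
$$
If $R$ is the usual flip, the Laplacian on $U(u(2)_\h)$ considered in \cite{GPS3} is
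$\Delta=(\Tr D)^2-2\Tr D^2$. Hence $\Rad\Delta=-\h^{-2}\,\Ber^{-1}(S_1-S_2)^2\,\Ber$, that is,
$$
\begin{aligned}
\h^2(\Rad\Delta)f={}&2f(\mu_1+\h,\mu_2+\h)
-\frac{\mu_1-\mu_2+2\h}{\mu_1-\mu_2}\,f(\mu_1+2\h,\mu_2)\\
&-\frac{\mu_1-\mu_2-2\h}{\mu_1-\mu_2}\,f(\mu_1,\mu_2+2\h).
\end{aligned}
$$
In the variables $\mu_1+\mu_2$ and $(\mu_1-\mu_2)^2$ this is the final formula of \cite{GPS3}.

For $U(gl(1|1)_\h)$ the operator $S_1$ adds $\h$ to $\mu_1$, the operator $S_2$ subtracts $\h$
from $\mu_2$, and
$$
\Rad\Tr_RD^k=\h^{-k}\,(\mu_1-\mu_2+\h)\bigl((S_1-1)^k-(S_2-1)^k\bigr)\,\frac{1}{\mu_1-\mu_2+\h}.
$$

In any bi-rank, as $q\to1$ and $\h\to0$, the operator $\nabla_\al$ tends to $\pa/\pa\mu_\al$ for
$\al\le m$ and to $-\pa/\pa\mu_\al$ for $\al>m$. So (\ref{main}) is a commuting two-parameter
deformation of the operators of Harish-Chandra and Berezin. For $n=0$ and $k=2$ the limit is
$$
\sum_i\frac{\pa^2}{\pa\mu_i^2}+\sum_{i<j}\frac{2}{\mu_i-\mu_j}
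\Bigl(\frac{\pa}{\pa\mu_i}-\frac{\pa}{\pa\mu_j}\Bigr),
$$
the gauged rational Calogero-Moser operator with coupling $1$. Restriction to the center yields
only this value of the coupling. We have not treated other values, nor have we described
generators of the kernel of $\Rad$.

\end{document}
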